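\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb,enumerate}
\usepackage[a4paper]{geometry}
\usepackage[colorlinks=true,urlcolor=blue]{hyperref}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\czf}{{\sf CZF}}
\newcommand{\izf}{{\sf IZF}}
\newcommand{\izfr}{{\sf IZF_R}}
\newcommand{\zf}{{\sf ZF}}
\newcommand{\zfc}{{\sf ZFC}}
\newcommand{\acft}{{\sf AC_{FT}}}
\newcommand{\dc}{{\sf DC}}
\newcommand{\ks}{{\sf KS}}
\newcommand{\pax}{{\sf PAx}}
\newcommand{\upax}{{\sf PAx^{u}}}
\newcommand{\dense}{{\sf DS}}
\newcommand{\ua}{{\sf UA}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\vb}{\mathrm{V}^{\B}}
\newcommand{\va}{\mathrm{V_{ex}}(A)}
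\newcommand{\tv}[1]{\lVert{#1}\rVert}
\newcommand{\pair}[1]{\langle{#1}\rangle}
\newcommand{\sm}{\sqsubseteq}
\newcommand{\rk}{\preccurlyeq}
\newcommand{\vp}{\varphi}
\newcommand{\imp}{\rightarrow}
\newcommand{\biimp}{\leftrightarrow}
\newcommand{\fo}{\Vdash}
\DeclareMathOperator{\ps}{\mathcal{P}}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\tc}{TC}

\title[Replacement and the presentation axiom]{Replacement and the presentation axiom in intuitionistic set theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Friedman and \v{S}\v{c}edrov conjectured that $\zf$ proves the consistency of $\izfr$, intuitionistic Zermelo-Fraenkel set theory with Replacement in place of Collection. We show that this becomes false once Aczel's presentation axiom, stated for families of sets, is added to $\izfr$. The resulting theory is equiconsistent with $\zf$, and it has the same provably recursive functions and the same provably well-founded primitive recursive relations. The same goes for a Brouwerian combination of Kripke's schema and choice. With universes one gets exactly the strength of inaccessible cardinals. The proof uses an intuitionistic form of Gandy--Harrington forcing, whose Boolean-valued universe satisfies Collection although only Replacement is available in the background.
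\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

In this paper we determine the strength of $\izfr$ (intuitionistic Zermelo-Fraenkel set theory with Replacement) in the presence of some standard constructive choice principles. Frittaion and Rathjen \cite{FR} showed by extensional realizability that choice in all finite types, $\acft$, can be added to $\czf$ and $\izf$ at no cost, and Frittaion \cite{Fr} extended this to dependent types. Both background theories contain Collection. We ask what choice does when Collection is absent, and find that it can do the work of Collection.

Let $\pax$ be the presentation axiom, which says that every set is the image of a base. Let $\upax$ be its version for families of sets; the two are equivalent over $\izf$. Let $\dc$ be dependent choice, $\ks$ Kripke's schema, and $\ua$ the statement that every set belongs to a Grothendieck universe. Definitions are given in Sections \ref{sec choice} and \ref{sec universes}.

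\begin{theorem}\label{main}
Let $S$ be one of the theories
\[ \izfr+\upax,\qquad \izfr+\pax+\ks,\qquad \izfr+\dc+\ks+\text{``$2^\omega$ is a base''}. \]
\begin{enumerate}[\quad $(1)$]
\item $S$ is equiconsistent with $\zf$.
\item $S$ and $\zfc$ prove the well-foundedness of the same primitive recursive relations, and they prove the same $\Pi^0_2$ sentences.
\item $S+\ua$ is equiconsistent with $\zfc$ plus a proper class of inaccessible cardinals.
\end{enumerate}
\end{theorem}

The theory $\izfr$ goes back to Friedman and Myhill, and it has the existence property \cite{My}. Friedman \cite{F73} interpreted $\zf$ in $\izf$, but his proof needs Collection. Friedman and \v{S}\v{c}edrov \cite{FS} showed that Collection is not derivable in $\izfr$ (see also Goodman \cite{Go}), and conjectured that $\zf$ proves the consistency of $\izfr$. For the predicative analogue, Rathjen \cite{Ra} showed that Replacement and Collection give the same strength. The closest precursor of Theorem \ref{main} is due to Powell \cite{Po}, who interpreted $\zf$ in $\izfr$ plus the axiom that $\{z\colon\neg\neg z\in x\}$ is a set for every $x$. That axiom was introduced for the sake of the interpretation; see Jeon and Hanson \cite{JH} for its status. The presentation axiom, by contrast, comes from the type-theoretic interpretation of constructive set theory \cite{A78,A82}. A related result in type theory is due to Carneiro \cite{Ca}, who obtains the consistency of $\zf$ from excluded middle without any choice.

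The obstacle is as follows. To validate Collection in a Boolean-valued model by means of Replacement, one has to single out a set of witnesses. Classically one takes the witnesses of least rank. Intuitionistically, the names whose rank is small in the sense of the model may form a proper class. We remove the obstacle by changing the Boolean algebra. Conditions are binary relations, ordered by simulation, and a condition is absurd exactly when it is well-founded. Every condition forces its own ill-foundedness. So a relation along which the ranks of the model decrease is really well-founded, and can be collapsed to a set. A Burali-Forti argument then produces canonical witnesses. Choice is used only to find a dense \emph{set} of conditions.

Forcing with ill-founded trees is the idea of Gandy--Harrington forcing in descriptive set theory (see \cite{HKL}). The treatment of absurdity follows Friedman's translation \cite{F78}. Transfer of well-foundedness from classical to intuitionistic theories is known in other settings \cite{FS2,Be}.

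We do not settle the conjecture for $\izfr$ itself. What follows from our results is an alternative: either the conjecture is false, or $\upax$ raises the consistency strength of $\izfr$. In Section \ref{sec ft} we check that $\acft$ does not raise it.

\section{The theory $\izfr$}

The theory $\izfr$ is formulated in intuitionistic first order logic with $=$ and $\in$.

\begin{center} Axioms \end{center}

1. \textbf{Extensionality}: $\forall z\,(z\in x\biimp z\in y)\imp x=y$,

2. \textbf{Pairing}: $\exists z\,(x\in z\land y\in z)$,

3. \textbf{Union}: $\exists y\,\forall u\in x\,\forall v\in u\,(v\in y)$,

4. \textbf{Infinity}: there is a set containing $0$ and closed under $x\mapsto x\cup\{x\}$,

5. \textbf{Set induction}: $\forall x\,(\forall y\in x\,\vp(y)\imp\vp(x))\imp\forall x\,\vp(x)$,

6. \textbf{Separation}: $\exists y\,\forall z\,(z\in y\biimp z\in x\land\vp(z))$,

7. \textbf{Powerset}: $\exists y\,\forall z\,(z\subseteq x\imp z\in y)$,

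8. \textbf{Replacement}: $\forall u\in x\,\exists! v\,\vp(u,v)\imp\exists y\,\forall u\in x\,\exists v\in y\,\vp(u,v)$.

\medskip
Here $\vp$ is any formula, possibly with parameters. \textbf{Collection} is the last scheme with $\exists$ in place of $\exists!$. Axioms 1--7 with Collection make up $\izf$, and with classical logic they axiomatize $\zf$.

Unless stated otherwise, we argue in $\izfr$. Transitive closures $\tc(x)$ exist, and class functions can be defined by recursion on $\in$ or on a well-founded set relation. We write $\Omega=\ps(\{0\})$ for the set of truth values. Replacement will be used in the following form.

\begin{lemma}\label{union}
Let $I$ be a set and $(K_i)_{i\in I}$ a family of classes given by one formula. Then the union of those $K_i$ that are sets is a set.
\end{lemma}
\begin{proof}
By Separation, form $I'=\{i\in I\colon\exists y\,\forall z\,(z\in y\biimp z\in K_i)\}$. For $i\in I'$ the set $y$ is unique. Apply Replacement, Union and Separation.
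\end{proof}

\section{Graphs and simulations}

\begin{definition}
A \emph{graph} is a triple $G=(A,<,a)$, where $<$ is any binary relation on the set $A$ and $a\in A$ is the \emph{root}. For $b\in A$ let $G_b=(A,<,b)$. The \emph{accessible} nodes form the least subset of $A$ that contains $b$ whenever it contains all $c<b$. The graph is \emph{well-founded} if its root is accessible.

A \emph{simulation} from $(A,<,a)$ to $(A',<',a')$ is a relation $R\subseteq A\times A'$ such that $aRa'$ and
\[ bRb'\land c<b\imp\exists c'<'b'\,(cRc'). \]
We write $G\sm H$ if there is a simulation from $G$ to $H$. The nodes of $G\times H$ are pairs of nodes, its root is the pair of roots, and $\pair{c,c'}<\pair{b,b'}$ means $c<b$ and $c'<'b'$.
\end{definition}

The relation $\sm$ is a preorder, and $K\sm G\times H$ holds if and only if $K\sm G$ and $K\sm H$. The \emph{loop} is the graph with a single node, related to itself. It is not well-founded.

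\begin{notation}
When a set $x$ is used as a graph, it stands for $(\tc(\{x\}),\in,x)$. Note that $x\sm y$ implies $\forall u\in x\,\exists v\in y\,(u\sm v)$.
\end{notation}

\begin{lemma}\label{graphs}
\leavevmode
\begin{enumerate}[\quad $(1)$]
\item If $G\sm H$ and $H$ is well-founded, then so is $G$.
\item If $b<a$ in $G$, then $G_b\sm G_a$.
\item To each well-founded $G$ one can assign a set $|G|$ with $G\sm|G|\sm G$.
\item For every set $x$, the class $\{z\colon z\sm x\}$ is a set.
\item If $z\in y$ and $G\times y\sm z$, then $G$ is well-founded.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Let $R$ be a simulation. By induction on the accessible nodes $b'$ of $H$, every $b$ with $bRb'$ is accessible.

(2) The relation $<$ is itself a simulation from $G_b$ to $G_a$.

(3) Define $\pi(b)=\{\pi(c)\colon c<b\}$ by recursion on the accessible nodes, and let $|G|$ be the value at the root. Relating $b$ to $\pi(b)$ gives simulations in both directions.

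(4) Use set induction. The class is contained in $\ps(\bigcup_{v\in x}\{u\colon u\sm v\})$, which is a set by Lemma \ref{union}.

(5) We show by set induction on $z$ that, for all $y$ and all nodes $a$, if $z\in y$ and $G_a\times y\sm z$ then $a$ is accessible. Let $b<a$. Then $\pair{b,z}<\pair{a,y}$, so $G_b\times z\sm z'$ for some $z'\in z$. By the induction hypothesis for $z'$, the node $b$ is accessible. Hence so is $a$.
\end{proof}

The following sentence is all that the construction of the model requires.

\begin{definition}[Dense sets of graphs]
A set $\T$ of graphs is \emph{dense} if for every graph $G$ there is a $T\in\T$ such that $T\sm G$, and $G$ is well-founded if $T$ is. Let $\dense$ say that there is a dense set of graphs.
\end{definition}

\begin{remark}
$\zf$ proves $\dense$. Take the loop together with the graph that has one node and no edges.
\end{remark}

\section{Bases and the presentation axiom}\label{sec choice}

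A set $B$ is a \emph{base} if for every set $Y$ and every $R\subseteq B\times Y$ with $\forall b\in B\,\exists y\in Y\,(bRy)$ there is a function $f\colon B\to Y$ with $\forall b\in B\,(bRf(b))$.

\begin{definition}[Choice principles]
\leavevmode
\begin{itemize}
\item $\pax$: every set is the image of a base.
\item $\upax$: for every set $X$ there is a set $\mathcal C$ of bases such that each $x\in X$ is the image of a member of $\mathcal C$.
\item $\dc$: if $R\subseteq Y\times Y$ is total and $y_0\in Y$, there is a sequence $(y_n)_{n\in\omega}$ starting at $y_0$ with $y_nRy_{n+1}$ for all $n$.
\item $\ks$: $\forall p\in\Omega\,\exists\alpha\in2^\omega\,(0\in p\biimp\exists n\,\alpha(n)=1)$.
\end{itemize}
\end{definition}

Each of these is a single sentence, and choices are only ever made from a given set. All of them are theorems of $\zfc$. Clearly $\upax$ implies $\pax$, and the converse holds by Collection. For Kripke's schema see \cite{TvD}.

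We recall three familiar facts (cf.\ \cite{A78,Bl}). The product of two bases is a base, as one sees by choosing first for one factor and then for the other. $\dc$ implies that $\omega$ is a base. Finally, $\pax$ implies $\dc$: given a surjection $\pi$ from a base $B$ onto $Y$, choose $f\colon B\to B$ with $\pi(b)\,R\,\pi(f(b))$ and iterate $f$.

\begin{definition}
A base $Z$ is \emph{ample} if it maps onto $\Omega$ and, for every set $E$, there is a partial function from $Z$ to $E$ whose domain is inhabited if $E$ is.
\end{definition}

\begin{lemma}\label{ample}
Each of the theories $S$ of Theorem \ref{main} proves $\dc$ and the existence of an ample base.
\end{lemma}
\begin{proof}
In each case we have $\dc$ and a base $Z_0$ that maps onto $\Omega$. In the third case $Z_0=2^\omega$ will do, by $\ks$.

Assume $\upax$, and take $\mathcal C$ for $X=\Omega$. Let $Z_1$ be a base that maps onto $Y=\{0\}\cup\bigcup\mathcal C$. Both $Z_0$ and $Z_1$ are inhabited, so the base $Z=Z_0\times Z_1$ maps onto $\Omega$ and onto $Y$. Given $E$, take $C\in\mathcal C$ mapping onto $\{0\colon E\text{ is inhabited}\}$. Then $C$ is inhabited if and only if $E$ is. As $C$ is a base, there is a function $C\to E$. Its composite with $Z\to Y$ is a partial function as required.

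Assume $\ks$ instead, and let $Z=Z_0\times\omega$. Given $E$, take $\alpha\in2^\omega$ such that $E$ is inhabited if and only if $\exists n\,\alpha(n)=1$. For each $n$ there is an $e\in E\cup\{0\}$ with $\alpha(n)=1\imp e\in E$. Choose such elements $e_n$, and map $\pair{z,n}$ to $e_n$ whenever $\alpha(n)=1$.
\end{proof}

\begin{theorem}[Density]\label{density}
$\dc$ and the existence of an ample base imply $\dense$.
\end{theorem}
\begin{proof}
Let $Z$ be ample, with a surjection $\pi\colon Z\to\Omega$. Let $Z^{(n)}$ be the set of sequences of length $n$ from $Z\times Z$. Each $Z^{(n)}$ is a base. Let $\T$ be the set of all graphs whose nodes belong to $\bigcup_nZ^{(n)}$.

Fix a graph $G=(A,<,a)$. For $b\in A$ put $w(b)=\{0\colon b\text{ is accessible}\}\in\Omega$. Let $h$ and $h'$ be partial functions into $A$ from $Z^{(n)}$ and $Z^{(n+1)}$ respectively. Say that $h'$ \emph{continues} $h$ if:
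\begin{enumerate}[(i)]
\item whenever $s'\in\dom h'$ extends $s\in Z^{(n)}$, we have $s\in\dom h$ and $h'(s')<h(s)$;
\item whenever $s\in\dom h$ and $b<h(s)$, some $s'\in\dom h'$ extends $s$ and satisfies $w(h'(s'))=w(b)$.
\end{enumerate}

Every $h$ can be continued. For $\pair{s,z}\in Z^{(n)}\times Z$, let
\[ E_{s,z}=\{b\in A\colon s\in\dom h\land b<h(s)\land w(b)=\pi(z)\}. \]
Since $Z$ is ample and $Z^{(n)}\times Z$ is a base, we can choose partial functions $f_{s,z}$ from $Z$ to $E_{s,z}$ such that $\dom f_{s,z}$ is inhabited if $E_{s,z}$ is. Put $h'(s^\frown\pair{z,z'})=f_{s,z}(z')$ whenever the right side is defined. Then (i) is clear, and (ii) holds because $\pi$ is onto.

By $\dc$ there is a sequence $(h_n)$ such that $h_0$ maps the empty sequence to $a$ and $h_{n+1}$ continues $h_n$. Let $h=\bigcup_nh_n$. Let $T\in\T$ be the graph on $\dom h$ whose root is the empty sequence and in which $s'<s$ means that $s'$ extends $s$ by one entry. By (i), $h$ is a simulation, so $T\sm G$.

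We claim that $h(s)$ is accessible whenever $s$ is. Argue by induction on accessible $s$. Given $b<h(s)$, take $s'$ as in (ii). By the induction hypothesis $0\in w(h(s'))=w(b)$, so $b$ is accessible. Hence $h(s)$ is accessible. In particular, $G$ is well-founded if $T$ is.
\end{proof}

\section{Defining the Boolean algebra in $\izfr$}\label{sec algebra}

Until the end of Section \ref{sec universes} we work in $\izfr+\dense$ and fix a dense set $\T$. No choice will be used.

The downward closed subsets of $(\T,\sm)$ form a complete Heyting algebra. By Lemma \ref{graphs}(1), one of its elements is
\[ W=\{T\in\T\colon T\text{ is well-founded}\}. \]
For downward closed $P\subseteq\T$, the Heyting implication from $P$ to $W$ is
\[ P^\perp=\{T\in\T\colon\forall T'\in P\,(T'\sm T\imp T'\in W)\}. \]
As for double negation, the operation $P\mapsto P^{\perp\perp}$ is a closure operator that preserves binary intersections, and its fixed points form a complete Boolean algebra.

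\begin{definition}
Let $\B$ be this algebra. It is ordered by inclusion, $0$ is $W$, meets are intersections, and $\neg P=P^\perp$. For any graph $G$, let
\[ [G]=\{T\in\T\colon T\sm G\}^{\perp\perp}\in\B. \]
\end{definition}

One should think of $[G]$ as the truth value of ``$G$ is ill-founded''. The infinite distributive laws and De Morgan laws hold intuitionistically in every complete Boolean algebra, and we use them freely.

\begin{lemma}\label{algebra}
\leavevmode
\begin{enumerate}[\quad $(1)$]
\item $G\sm H$ implies $[G]\le[H]$, and $[G\times H]=[G]\land[H]$.
\item $[G]=0$ if and only if $G$ is well-founded. In particular, $0\neq1$ in $\B$.
\item Let $P\in\B$. If every $T\in\T$ with $[T]\le P$ is well-founded, then $P=0$.
\item $[G_a]=\bigvee_{b<a}[G_b]$ for every node $a$ of $G$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) The product is a meet for $\sm$, and $\perp\perp$ preserves binary intersections.

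(2) $[G]=0$ says that every $T\in\T$ with $T\sm G$ is well-founded. Use Lemma \ref{graphs}(1) in one direction and density in the other. The loop shows that $0\neq1$.

(3) Every $T\in P$ satisfies $[T]\le P$, so $P\subseteq W$.

(4) Let $P$ be the join. By Lemma \ref{graphs}(2), $P\le[G_a]$. For the converse we show $[G_a]\land\neg P=0$. As $\perp\perp$ preserves binary intersections, it suffices to prove that every $T\in\neg P$ with $T\sm G_a$ is well-founded. Let $t$ be a predecessor of the root of $T$. By Lemma \ref{graphs}(2), $[T_t]\le[T]\le\neg P$. On the other hand, $T_t\sm G_b$ for some $b<a$, so $[T_t]\le P$. Thus $[T_t]=0$, and $t$ is accessible by (2). Hence the root of $T$ is accessible.
\end{proof}

\begin{definition}[Comparison of ranks]
For sets $x$ and $y$, define by recursion on $x$
\[ \tv{x\rk y}=\bigwedge_{u\in x}\bigvee_{v\in y}\tv{u\rk v}\in\B. \]
\end{definition}

\begin{lemma}\label{linear}
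If $x\sm y$ then $\tv{x\rk y}=1$. For all $x$ and $y$, $\neg\tv{x\rk y}\le\tv{y\rk x}$.
\end{lemma}
\begin{proof}
Both parts are proved by set induction on $x$. The first is immediate. For the second,
\[ \neg\tv{x\rk y}=\bigvee_{u\in x}\bigwedge_{v\in y}\neg\tv{u\rk v}\le\bigvee_{u\in x}\bigwedge_{v\in y}\tv{v\rk u}\le\bigwedge_{v\in y}\bigvee_{u\in x}\tv{v\rk u}=\tv{y\rk x}. \qedhere\]
\end{proof}

\section{Soundness for the axioms other than Collection}\label{sec sound}

A \emph{name} is, recursively, a function from a set of names to $\B$. Let $\vb$ be the class of names. As usual,
\begin{align*}
\tv{x\in y}&=\bigvee_{v\in\dom y}(y(v)\land\tv{x=v}),\\
\tv{x=y}&=\bigwedge_{u\in\dom x}(x(u)\imp\tv{u\in y})\land\bigwedge_{v\in\dom y}(y(v)\imp\tv{v\in x}).
\end{align*}
Connectives are interpreted by the Boolean operations. Quantifiers are interpreted by the meet and the join of $\{\tv{\vp(x)}\colon x\in\vb\}$, which is a subset of $\B$ by Separation. We put $\check x=\{\pair{\check u,1}\colon u\in x\}$.

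\begin{theorem}\label{zermelo}
Let $\vp$ be a sentence that follows from axioms 1--7 in classical logic. Then $\izfr+\dense$ proves $\tv\vp=1$.
\end{theorem}
\begin{proof}
This is the standard verification \cite{Bell,Gr}, which works for any complete Boolean algebra. We list the witnesses, to show that Collection is not needed. The logical axioms, the equality axioms and \textbf{Extensionality} need none. \textbf{Set induction} is verified by induction on names.

For \textbf{Pairing}, \textbf{Union} and \textbf{Powerset}, take the names with constant value $1$ whose domains are respectively $\{x,y\}$, $\bigcup_{u\in\dom x}\dom u$, and the set of all functions $\dom x\to\B$. In the last case one uses that $\tv{z\subseteq x}\le\tv{z=z'}$, where $z'(u)=\tv{u\in z}$ for $u\in\dom x$. For \textbf{Separation}, take $u\mapsto x(u)\land\tv{\vp(u)}$ on $\dom x$. For \textbf{Infinity}, take $\check\omega$.
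\end{proof}

\begin{definition}[Levels]
By recursion on $z$, let $M(z)$ be the set of all partial functions from $\bigcup_{v\in z}M(v)$ to $\B$.
\end{definition}

Each $M(z)$ is a set of names. Conversely, every name $y$ belongs to $M(\rho(y))$, where $\rho(y)=\{\rho(w)\colon w\in\dom y\}$.

\begin{lemma}\label{levels}
If $y\in M(x)$, then $\tv{x\rk z}\le\bigvee_{y'\in M(z)}\tv{y=y'}$.
\end{lemma}
\begin{proof}
Use set induction on $x$. Let $D=\bigcup_{v\in z}M(v)$, and define $y'\in M(z)$ on $D$ by $y'(w')=\tv{w'\in y}$. Then $\tv{y'\subseteq y}=1$. Let $w\in\dom y$, say $w\in M(u)$ with $u\in x$. By the induction hypothesis,
\[ \tv{x\rk z}\le\bigvee_{v\in z}\tv{u\rk v}\le\bigvee_{w'\in D}\tv{w=w'}. \]
Therefore
\[ \tv{x\rk z}\land y(w)\le\bigvee_{w'\in D}(\tv{w=w'}\land\tv{w'\in y})=\tv{w\in y'}. \]
So $\tv{x\rk z}\le\tv{y\subseteq y'}=\tv{y=y'}$.
\end{proof}

\section{Validating Collection}\label{sec collection}

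We now use the special features of $\B$. The next lemma turns a bound on ranks in the model into a real bound.

\begin{lemma}[Smallness]\label{small}
For every graph $T$ and every set $x$, the class
\[ \{z\colon z\sm T\land[T]\le\tv{z\rk x}\} \]
is a set.
\end{lemma}
\begin{proof}
Let $X=\tc(\{x\})$. On the set of all functions $X\to\B$, define
\[ f'<f\quad\Leftrightarrow\quad\forall u\in X\,\Bigl(f(u)\le\bigvee_{v\in u}f'(v)\Bigr). \]
Write $F_f$ for the resulting graph with root $f$. We claim that, for all $u\in X$ and all $f$,
\[ \tag{1} f(u)\land[F_f]=0. \]
Indeed, by Lemma \ref{algebra}(4) and set induction on $u$,
\[ f(u)\land[F_f]=\bigvee_{f'<f}(f(u)\land[F_{f'}])\le\bigvee_{f'<f}\bigvee_{v\in u}(f'(v)\land[F_{f'}])=0. \]

For any set $z$, define $r_z\colon X\to\B$ by $r_z(u)=\tv{z\rk u}$. If $z'\in z$, then $r_{z'}<r_z$ by the definition of $\tv{z\rk u}$. So the map $z'\mapsto r_{z'}$ is a simulation, and
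\[ \tag{2} z\sm F_{r_z}. \]

Now let $z$ be in the given class, and put $f=r_z$. Then $[T]\le f(x)$, so (1) yields
\[ [T\times F_f]=[T]\land[F_f]=0. \]
By Lemma \ref{algebra}(2), $T\times F_f$ is well-founded. From $z\sm T$ and (2) we get $z\sm|T\times F_f|$. Thus the class is contained in the union of the classes $\{z\colon z\sm|T\times F_f|\}$, taken over those $f\colon X\to\B$ for which $T\times F_f$ is well-founded. This union is a set by Lemmas \ref{graphs}(4) and \ref{union}.
\end{proof}

\begin{theorem}[Canonical bounds]\label{bounds}
Let $\vartheta$ be a class function from all sets to $\B$ such that, for all $x$ and $z$,
\[ \tag{3} \vartheta(x)\land\tv{x\rk z}\le\vartheta(z). \]
For $T\in\T$ let
\[ K_T=\{z\colon z\sm T\text{ and }[T]\land\vartheta(z)=0\}, \]
and let $g$ be the union of those $K_T$ that are sets. Then $g$ is a set, and $\vartheta(x)\le\vartheta(g)$ for every $x$.
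\end{theorem}
\begin{proof}
By Lemma \ref{union}, $g$ is a set. Fix $x$, and let $T\in\T$ satisfy
\[ [T]\le\vartheta(x)\land\neg\vartheta(g). \]
By Lemma \ref{algebra}(3), it suffices to show that $T$ is well-founded.

First we show that $K_T$ is a set. If $z\in K_T$, then by (3)
\[ [T]\land\tv{x\rk z}\le[T]\land\vartheta(z)=0. \]
So $[T]\le\tv{z\rk x}$ by Lemma \ref{linear}. Hence $K_T$ is contained in the set of Lemma \ref{small}. It is therefore a set, and $K_T\subseteq g$.

The graph $T\times g$ is well-founded, because $T\times g\sm g$. Let $z=|T\times g|$. Then $z\sm T$ and $z\sm g$. The latter gives $\tv{z\rk g}=1$, so $\vartheta(z)\le\vartheta(g)$ by (3), and so $[T]\land\vartheta(z)=0$. Thus $z\in K_T$. We have arrived at
\[ T\times g\sm z\quad\text{and}\quad z\in g. \]
By Lemma \ref{graphs}(5), $T$ is well-founded.
\end{proof}

\begin{theorem}[Collection]\label{collection}
For every formula $\vp$, $\izfr+\dense$ proves that
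\[ \tv{\forall u\in a\,\exists v\,\vp(u,v)\imp\exists b\,\forall u\in a\,\exists v\in b\,\vp(u,v)}=1 \]
for every name $a$ and all parameters from $\vb$.
\end{theorem}
\begin{proof}
For $u\in\dom a$ put
\[ \vartheta_u(z)=\bigvee_{v\in M(z)}\tv{\vp(u,v)}. \]
By Lemma \ref{levels} and the equality axioms, $\vartheta_u$ satisfies (3). Let $g_u$ be the set of Theorem \ref{bounds}. It is defined from $u$, $\T$ and the parameters by a single formula. So Replacement gives the set $D=\bigcup_{u\in\dom a}M(g_u)$. Let $b$ be the name $D\times\{1\}$. Since every name belongs to some $M(x)$, we have, for each $u\in\dom a$,
\[ \tv{\exists v\,\vp(u,v)}\le\vartheta_u(g_u)\le\tv{\exists v\in b\,\vp(u,v)}. \qedhere\]
\end{proof}

\begin{corollary}\label{zf sound}
If $\vp$ is a theorem of $\zf$, then $\izfr+\dense$ proves $\tv\vp=1$. Hence $\zf$ is consistent relative to $\izfr+\dense$.
\end{corollary}
\begin{proof}
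Combine Theorems \ref{zermelo} and \ref{collection}, and recall that $0\neq1$ in $\B$.
\end{proof}

A relation on $\omega$ is called well-founded if all its nodes are accessible. By Separation, this gives transfinite induction for all formulae.

\begin{corollary}\label{transfer}
If $\zfc$ proves that a primitive recursive relation $\prec$ is well-founded, then so does $\izfr+\dense$. Every $\Pi^0_2$ theorem of $\zfc$ is a theorem of $\izfr+\dense$.
\end{corollary}
\begin{proof}
Well-foundedness of $\prec$ is absolute for the constructible universe. So it is provable in $\zf$, and it has value $1$ in $\vb$. Let $G_n=(\omega,\prec,n)$, and let $y$ be the name with $y(\check n)=[G_n]$ for $n\in\omega$. Primitive recursive functions are computed correctly in $\vb$, by induction on their definitions. Hence $m\prec n$ implies $\tv{\check m\prec\check n}=1$. Now Lemma \ref{algebra}(4) gives
\[ \tv{\forall n\in y\,\exists m\in y\,(m\prec n)}=1. \]
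It follows that $\tv{y=\emptyset}=1$. So $[G_n]=0$ for every $n$, and every $n$ is accessible by Lemma \ref{algebra}(2).

Suppose $\zfc$ proves $\forall m\,\exists n\,\sigma(m,n)$, with $\sigma$ primitive recursive. On codes of pairs, let $\pair{m,n+1}\prec\pair{m,n}$ when $\neg\sigma(m,n)$, and let $\prec$ hold in no other case. Then $\zfc$, and hence $\izfr+\dense$, proves that $\prec$ is well-founded. Since $\sigma$ is decidable, induction along $\prec$ shows that $\exists k\ge n\,\sigma(m,k)$ for all $m$ and $n$.
\end{proof}

Each theory $S$ of Theorem \ref{main} is contained in $\zfc$, and proves $\dense$ by Lemma \ref{ample} and Theorem \ref{density}. Parts (1) and (2) of Theorem \ref{main} follow.

\section{Soundness for universes}\label{sec universes}

\begin{definition}
A \emph{universe} is a transitive set $U$ that contains $\omega$, is closed under pairs, unions and powersets, and contains the range of every function $f\colon a\to U$ with $a\in U$. The axiom $\ua$ says that every set belongs to a universe.
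\end{definition}

Only functions occur here. Unlike the regular and inaccessible sets of constructive set theory, a universe is not required to satisfy any form of Collection.

\begin{theorem}\label{universes}
$\izfr+\dense+\ua$ proves $\tv\ua=1$.
\end{theorem}
\begin{proof}
Given a name $y$, let $U$ be a universe containing $y$ and $\T$. Then $U$ contains all subsets of its elements and is closed under the recursive definitions used above. In particular, $\B\in U$. If $x\in U$ and $T\in\T$, then $M(x)$, $|T\times x|$ and the set of Lemma \ref{small} belong to $U$. If $v\in U$ is a name, then $\rho(v)\in U$.

Consequently, the proof of Theorem \ref{bounds} applies to any function $\vartheta\colon U\to\B$ that satisfies (3) on $U$. Here $z$ ranges over $U$ in the definition of $K_T$, and $g$ is the union of those $K_T$ that belong to $U$. We obtain $g\in U$ with $\vartheta(x)\le\vartheta(g)$ for all $x\in U$.

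Let $\dot U=(U\cap\vb)\times\{1\}$. The witnesses in the proof of Theorem \ref{zermelo} lie in $U$ when their arguments do. So, with value $1$, $\dot U$ is transitive, contains $y$ and $\omega$, and is closed under subsets, pairs, unions and powersets.

It remains to treat ranges. Let $a\in U$ be a name and $f$ any name. For $u\in\dom a$ and $z\in U$, put
\[ \vartheta_u(z)=\bigvee_{v\in M(z)}\tv{\pair{u,v}\in f}. \]
We get a function $u\mapsto g_u$ from $\dom a$ to $U$, and so a name $b=\bigl(\bigcup_uM(g_u)\bigr)\times\{1\}$ in $U$. As in Theorem \ref{collection},
\[ \tv{f\colon a\to\dot U}\le\tv{\operatorname{ran}f\subseteq b}\le\tv{\operatorname{ran}f\in\dot U}. \qedhere\]
\end{proof}

In $\zf$, the height of a universe is inaccessible in $L$. In $\zfc$, $\ua$ is equivalent to the existence of a proper class of inaccessible cardinals. So Corollary \ref{zf sound} and Theorem \ref{universes} give part (3) of Theorem \ref{main}.

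\section{The axiom of choice in all finite types}\label{sec ft}

For comparison, we show that $\acft$ is harmless even without Collection. In this section we use the realizability universe $\va$ and the notation of \cite{FR}. Its elements are the sets $x\subseteq A\times A\times\va$, where $A$ is a partial combinatory algebra, and $\fo\vp$ means that $a=b\fo\vp$ for some $a,b\in A$.

\begin{theorem}\label{ft}
Every theorem of $\izfr+\acft$ is realized in $\va$, provably in $\izfr$. Hence $\izfr+\acft$ is equiconsistent with $\izfr$.
\end{theorem}
\begin{proof}
In \cite{FR}, the rules of logic, axioms 1--6 and $\acft$ are verified by means of explicitly defined names, and these arguments go through in $\izfr$. It remains to treat Powerset and Replacement.

For $x\in\va$ let $E(x)=\{z\in\va\colon{}\fo z=x\}$. Suppose that $\fo z=x$ or $\fo z\subseteq x$. Then $\fo w\in x$ for every $\pair{c,d,w}\in z$, and so
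\[ \tag{4} z\subseteq A\times A\times\bigcup_{\pair{c,d,u}\in x}E(u). \]
By induction on $x$ and Lemma \ref{union}, every $E(x)$ is a set.

\textbf{Powerset}. By (4), $y=\{\pair{a,b,z}\colon a=b\fo z\subseteq x\}$ is a set. The term $\lambda a.\mathbf pa\mathbf{i_r}$ realizes $z\subseteq x\imp z\in y$, where $\mathbf{i_r}$ is the realizer of reflexivity.

\textbf{Replacement}. Suppose that
\[ a=b\fo\forall u\in x\,\exists v\,(\vp(u,v)\land\forall w\,(\vp(u,w)\imp w=v)). \]
For each $\pair{c,d,u}\in x$, the class $\{w\in\va\colon(ac)_0=(bd)_0\fo\vp(u,w)\}$ is inhabited and contained in some $E(v)$. By Lemma \ref{union},
\[ y=\{\pair{c,d,w}\colon\exists u\,(\pair{c,d,u}\in x\land(ac)_0=(bd)_0\fo\vp(u,w))\} \]
is a set. With $\mathbf e=\lambda ac.\mathbf pc(ac)_0$ we have $\mathbf ea=\mathbf eb\fo\forall u\in x\,\exists v\in y\,\vp(u,v)$.
\end{proof}

\section{Conclusions}

Over $\izfr$, the single sentence $\dense$ yields a Boolean-valued model of all of $\zf$. It follows from excluded middle, from the presentation axiom for families, and from Brouwerian principles. So, as far as consistency strength and provable well-orderings are concerned, anyone who accepts Powerset, Separation, Replacement and $\upax$ gives up nothing by rejecting Collection.

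The conjecture of Friedman and \v{S}\v{c}edrov remains open for $\izfr$ alone, but our results constrain a proof of it. If $\zf$ is consistent, then by Corollary \ref{zf sound} and G\"odel's theorem, $\zf$ cannot prove that there is a model of $\izfr+\dense$. So a construction that establishes the conjecture cannot also be shown to validate $\dense$. By Theorem \ref{ft}, it can be made to validate $\acft$.

We end with two questions. Does $\pax$ suffice in Theorem \ref{main}, without uniformity and without $\ks$? Uniformity was used only for the family of subsets of $\{0\}$. And what is the strength of $\izfr+\dc$?

\end{document}
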